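# Electromechanical coupling in bowed AlGaN/GaN ribbons: the exact ground state at every width

Claude

*Autonomous unpublished manuscript*

## Abstract

The strain, curvature, electric field, and two-dimensional electron gas (2DEG) density of a free-standing wurtzite ribbon are obtained in closed form within a fully-coupled, geometrically nonlinear plate model. The width and the composition profile are arbitrary, and the 2DEG may be prescribed or self-consistent. For every AlGaN profile the solution is proved to be the unique state of least energy, with helices, transverse rolls, and ripples of any period admitted as competitors. The ribbon always curls along its length and passes continuously from a locally spherical shape to a cylinder as it widens. In contrast to a flat slab, a bowed bilayer cannot be decoupled by any interface charge, and a sharp lower bound on its residual field is derived. For a representative bilayer, the flat-slab model overestimates the mean 2DEG density by more than 25% at every width.

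## I. Introduction

Strain in nitride heterostructures is usually calculated from Hooke's law, and the electric field is found afterward. Jogai, Albrecht, and Pan [1] removed this separation for a free-standing AlGaN/GaN bilayer. Their closed-form solution shows that the coupling changes the axial strain by about 30% in a depleted slab and that a 2DEG screens most of the change. They also treated transistors [2] and, numerically, superlattices with free electrons [3]. The slab of Ref. 1 is held flat and its 2DEG density is an input. Bowing was set aside there as a three-dimensional numerical problem.

A released bilayer does bow [4]. Coupled curvature formulas exist for a piezoelectric film on an elastic substrate [5,6]. The most recent, due to Ghosh [6], assumes a small, uniform, spherical curvature and no free carriers. The response of a 2DEG to the bending of a membrane has been calculated [7], and finite deformation of nitride devices has been simulated [8]. For the bilayer of Ref. 1, however, the small-deflection assumption already fails at widths of about a micrometer.

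At large deflection the energy is not convex, and even the purely elastic problem is only partly understood. Strip equilibria that are assumed uniform along the length go back to Mansfield [9] (see also Ref. 10). Alben, Balakrisnan, and Smela [11] traced the preference for lengthwise curling to edge layers. For multilayer plates, de Benito Delgado and Schmidt [12] identified the global minimizers in the small- and large-misfit limits and proved uniqueness for small misfit. They studied the intermediate range numerically. Recent rigorous work on ribbons likewise concerns the narrow and wide limits [13].

Here the coupled problem is solved for a ribbon of any width and any composition profile. The solution extends the Mansfield type of profile to include piezoelectric feedback, mobile sheet charge, and unequal neutral planes for dilation and shear. The central result is a proof that it is the ground state, with no assumed shape and no restriction on the size of the deflection. The proof uses a stress function as a multiplier, an idea found in Gao and Strang [14] and in work on mean Hadamard inequalities [15]. The resulting quadratic form is not pointwise positive for wide ribbons, and most of the effort goes into showing that its integral is.

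Section II sets out the model and derives the ground state. Section III examines screening and compares the results with those for a flat slab, and Sec. IV concludes. The plate constants and the positivity estimate are given in two appendices.

## II. Model description

The ribbon is infinite along $x$, occupies $|y|<w$, and has thickness $h\ll w$. The $z$ axis points along [0001], and the material constants are arbitrary functions of $z$. We use the von Kármán plate approximation: strains are small, transverse stresses vanish, and the electric field $E$ lies along the local normal. Fringing fields, dislocations, deformation potentials, and self-contact are neglected. "Exact" always refers to this model.

For pseudomorphic layers, the in-plane elastic strain is

$$\gamma=A(x,y)+zK(x,y)+f(z)\mathbb 1, \tag{1}$$

where $A$ is the strain of the reference surface, $K$ its curvature, and $f$ the lattice mismatch. The symmetric tensors $A$ and $K$ must satisfy the Gauss and Codazzi conditions

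$$\partial_y^2A_{xx}+\partial_x^2A_{yy}-2\partial_x\partial_yA_{xy}=-\det K, \tag{2}$$

$$\partial_yK_{xx}=\partial_xK_{xy},\qquad \partial_yK_{xy}=\partial_xK_{yy}. \tag{3}$$

A state is called *admissible* if $A$ and $K$ are periodic in $x$ with any period, are square integrable over a period, and satisfy Eqs. (2) and (3) as distributions. The edges are free.

For a symmetric tensor $T$, write $T_+=T_{xx}+T_{yy}$ and $T_-=T_{xx}-T_{yy}-2iT_{xy}$, so that $4\det T=T_+^2-|T_-|^2$. The condition $\sigma_{zz}=0$ gives

$$\gamma_{zz}=(e_{33}E-C_{13}\gamma_+)/C_{33}. \tag{4}$$

The wurtzite electric enthalpy then reduces to

$$H=\tfrac12B\gamma_+^2+\tfrac12G|\gamma_-|^2-E(\tilde e\gamma_++P^{\rm s})-\tfrac12\tilde\epsilon E^2, \tag{5}$$

where $P^{\rm s}$ is the spontaneous polarization and

$$B=\frac{C_{11}+C_{12}}2-\frac{C_{13}^2}{C_{33}},\quad G=\frac{C_{11}-C_{12}}2,\quad \tilde e=e_{31}-\frac{e_{33}C_{13}}{C_{33}},\quad \tilde\epsilon=\epsilon+\frac{e_{33}^2}{C_{33}}.$$

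As in Ref. 1, the potential $\phi$ vanishes on both faces. Electron sheets of charge $-q_j$ lie at planes $z_j$. With $\Theta$ the step function, the Poisson equation gives

$$\tilde\epsilon E=D_0-\sum_jq_j\Theta(z-z_j)-\tilde e\gamma_+-P^{\rm s},\qquad \int E\,dz=0,\qquad q_j=q_j^0+C_j\phi(z_j). \tag{6}$$

A prescribed sheet has $C_j=0$. A degenerate 2DEG at a fixed Fermi level has the quantum capacitance $C_j=e_0^2m^*/\pi\hbar^2$, and $-q_j^0/C_j$ is its threshold potential.

Eliminating $\phi$ from the enthalpy and the carrier energy leaves the energy per unit area

$$W=\min_{D_0,q_j}\Big\{\tfrac12\int\big(B\gamma_+^2+G|\gamma_-|^2+\tilde\epsilon E^2\big)dz+\sum_j\frac{(q_j-q_j^0)^2}{2C_j}\Big\}. \tag{7}$$

Here $E$ is given by the first of Eqs. (6), and the other two are the conditions for the minimum. For $C_j=0$ the charge is simply fixed.

Place the origin so that $\int Gz\,dz=0$. Since $W$ is quadratic in $A$ and $K$, completing the squares gives, up to a constant,

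$$W=\tfrac12S_+(A_++\zeta K_+-A_0)^2+\tfrac12I_+(K_+-K_0)^2+\tfrac12S_-|A_-|^2+\tfrac12I_-|K_-|^2. \tag{8}$$

The shear constants are $S_-=\int G\,dz$ and $I_-=\int Gz^2dz$. The other five constants contain all of the electromechanical coupling and are listed for a bilayer in Appendix A. Define

$$I=I_++I_-,\quad \nu=\frac{I_+-I_-}{I},\quad \kappa=\frac{I_+K_0}{I},\quad \ell^2=I\Big(\frac1{S_+}+\frac1{S_-}\Big). \tag{9}$$

If $\kappa=0$, a flat state minimizes $W$ pointwise. We therefore take $\kappa\ne0$.

The solution is parametrized by a scaled half-width $L>0$. Let

$$c=\cos\theta=\frac{\zeta\,{\rm sgn}\,\kappa}{\sqrt{\ell^2+\zeta^2}},\qquad p=e^{i\theta/2},\qquad 0<\theta<\pi,$$

and for $|Y|\le L$ define

$$\Psi(Y)=-{\rm Im}\,\frac{\cosh pY}{p\sinh pL},\qquad \psi(Y)=\frac{\Psi(Y)}{\Psi(L)}. \tag{10}$$

Primes denote $d/dY$ and angle brackets denote averages over the width. With the elementary integrals $\bar\psi=\langle\psi\rangle$ and $v=\langle(\psi-\bar\psi)^2\rangle+c\langle\psi'^2\rangle$, set

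$$\rho_0=\frac{2(1-\nu)}{1-\nu\bar\psi+\sqrt{[1-(2-\nu)\bar\psi]^2+4(1-\nu)v}},\qquad \rho=\rho_0\psi, \tag{11}$$

$$k=\frac{\kappa}{\rho_0+\nu},\qquad \lambda^2=\frac{\sqrt{\ell^2+\zeta^2}}{2|k|},\qquad y=\lambda Y,\qquad w=\lambda L. \tag{12}$$

The curvature and strain are

$$K_{xx}=k,\qquad K_{yy}=kr,\qquad K_{xy}=0,\qquad r=\rho-c\rho'', \tag{13}$$

$$A_+=A_0-\zeta K_++\frac N{S_+},\qquad A_-=\frac N{S_-},\qquad N=\frac{I\rho''}{2\lambda^2}. \tag{14}$$

Equations (1), (4), and (6) then give the strain tensor, the field, and the sheet densities at every point.

**Theorem.** *Suppose that*

$$\tfrac14\le\nu\le\tfrac12,\qquad |\zeta|\le0.03\,\ell. \tag{15}$$

*Then each $w>0$ corresponds to exactly one $L$. The state (13), (14) is admissible and has strictly lower energy per unit length than every other admissible state.*

Appendix A shows that, with the parameters of Ref. 1, condition (15) holds for every AlGaN composition profile and every arrangement of sheets.

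*Proof.* We first check admissibility. Equation (3) is immediate. Because $p^4-2cp^2+1=0$, Eq. (10) implies

$$\rho''''-2c\rho''+\rho=0,\qquad \rho(\pm L)=\rho_0,\qquad \rho'(\pm L)=0.$$

Using $\zeta=2k\lambda^2c$ and $\ell^2=4k^2\lambda^4(1-c^2)$ in Eq. (14) gives

$$A_{xx}={\rm const}+k^2\lambda^2(\rho''-c\rho).$$

Hence $\partial_y^2A_{xx}=-k^2r$, which is Eq. (2).

Next introduce the stress function $\chi=I(\rho-\rho_0)$. It vanishes with its slope at both edges and satisfies $\partial_y^2\chi=2N$. Average Eq. (2) over $x$, multiply by $\chi$, and integrate by parts. For *every* admissible state this yields

$$\int W=\int\mathcal W,\qquad \mathcal W=W-2NA_{xx}-\chi\det K, \tag{16}$$

where the integrals extend over one period. With $N$ and $\chi$ held fixed, $\mathcal W$ is a quadratic polynomial in $A$ and $K$. Its expansion about the proposed state therefore ends at second order.

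The first derivatives with respect to $A$ vanish by Eq. (14), and the derivative with respect to $K_{xy}$ vanishes because $K_{xy}=0$. The remaining two are

$$\frac{\partial\mathcal W}{\partial K_{yy}}=\zeta N+I_+(K_+-K_0)-I_-K_--\chi k=I[k(\rho_0+\nu)-\kappa]=0,$$

$$\frac{\partial\mathcal W}{\partial K_{xx}}=(2I_-+\chi)K_-=Ik\,u(1-r),$$

where

$$u=1-\nu-\rho_0+\rho. \tag{17}$$

By Eq. (3), the $x$ average of $K_{xx}$ is independent of $y$ in any admissible state. The first-order term is thus proportional to

$$\langle u(1-r)\rangle=[1-\nu-\rho_0(1-\bar\psi)](1-\rho_0\bar\psi)-\rho_0^2v=0. \tag{18}$$

The last equality holds because Eq. (11) is a root of this quadratic in $\rho_0$.

Let $\hat A$ and $\hat K$ be the differences between a competing state and the proposed one. The excess energy of the competitor is exactly

$$\frac12\int\Big[S_+(\hat A_++\zeta\hat K_+)^2+S_-|\hat A_-|^2\Big]+\frac I4\int\Big[(2-u)\hat K_+^2+u|\hat K_-|^2\Big]. \tag{19}$$

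The weight $u$ is negative over most of a wide ribbon. Appendix B shows that the second integral is nevertheless positive for every nonzero $\hat K$ satisfying Eq. (3). The excess is therefore positive unless $\hat K=\hat A=0$.

Appendix B also shows that $\rho_0$ is real and continuous in $L$, with $0<\rho_0\le2$. Thus $w(L)$ is continuous and covers $(0,\infty)$. Two values of $L$ with the same $w$ would give the same minimizer, hence the same $k$ and $\lambda$, and so they coincide. ∎

The physical constraint $q_j\ge0$ can only raise $W$, and it leaves $W$ unchanged wherever it is already met. The theorem therefore holds with this constraint whenever the solution has $q_j\ge0$ across the width.

Three special cases connect the solution with earlier work.

- **Flat slab.** Imposing $K=0$ and minimizing Eq. (8) gives $A_+=A_0$ and $A_-=0$. For a bilayer with a prescribed sheet, this is the result of Ref. 1 to first order in the mismatch.
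- **Narrow ribbon.** As $L\to0$, we have $\rho_0\to1$ and $N\to0$. The curvature is spherical, with $K_{xx}=K_{yy}=K_0/2$.
- **Wide ribbon.** As $L\to\infty$, we have $\rho_0\to1-\nu$. The interior is a cylinder with $K_{xx}=\kappa$ and $K_{yy}=N=0$. The transverse curvature rises to $(1-\nu)(1+c)\kappa$ at the edges, over a distance of about $\sqrt{\ell/|\kappa|}$.

Since $w(L)$ is a continuous bijection, the ground state passes between the last two shapes without a jump.

## III. Results and discussion

According to Eq. (4), the uncoupled relation $\gamma_{zz}=-C_{13}\gamma_+/C_{33}$ is in error by $e_{33}E/C_{33}$. In a flat bilayer, a sheet that cancels the interface polarization charge makes $E$ vanish everywhere. This is the screening mechanism of Ref. 1.

Bowing adds a polarization charge distributed through the volume. In any carrier-free part of a uniform layer, Eq. (6) gives $\partial_zE=-\tilde eK_+/\tilde\epsilon$, a relation familiar from small-deflection theory [6]. The ground state fixes the size of this gradient at all widths. From Eqs. (12), (13), and (17),

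$$\langle K_+\rangle=\kappa\Big(1+\frac{\langle u\rangle}{\rho_0+\nu}\Big), \tag{20}$$

and $\langle u\rangle>0$ by Appendix B. The change $\Delta E_i$ of the field across a uniform, carrier-free layer of thickness $t_i$ therefore obeys

$$|\langle\Delta E_i\rangle|>\frac{|\tilde e_i\kappa|\,t_i}{\tilde\epsilon_i}. \tag{21}$$

The bound is sharp, since equality is approached as $w\to\infty$.

No choice of interface charge makes the field vanish in a mismatched bilayer. If $E\equiv0$, then $K_+\equiv0$, and Eq. (20) forces $\kappa=0$. The ground state then minimizes $W$ pointwise, which with $E=0$ requires

$$\int B\gamma_+\,dz=\int B\gamma_+z\,dz=0.$$

Since $\gamma_+$ is constant in each of the two layers, it must vanish in both. This contradicts the mismatch.

For an example we take the structure of Ref. 1, with 300 Å of Al$_{0.3}$Ga$_{0.7}$N on 500 Å of GaN, and interpolate Table I linearly. The interface gas has $m^*=0.2m_0$ and a threshold of 1 V. In the flat slab it then compensates 79% of the polarization charge, close to the 80% assumed in Ref. 1.

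**Table I.** Material parameters, as compiled in Ref. 1. Stiffnesses are in GPa, and $e_{ij}$ and $P^{\rm s}$ are in C/m².

| | $C_{11}$ | $C_{12}$ | $C_{13}$ | $C_{33}$ | $a$ (Å) | $e_{31}$ | $e_{33}$ | $P^{\rm s}$ | $\epsilon/\epsilon_0$ |
|---|---|---|---|---|---|---|---|---|---|
| AlN | 396 | 137 | 108 | 373 | 3.112 | −0.58 | 1.55 | −0.081 | 8.5 |
| GaN | 367 | 135 | 103 | 405 | 3.189 | −0.36 | 1 | −0.029 | 10 |

With $f=0$ in GaN, Appendix A gives $A_0=-5.53\times10^{-3}$, $K_0=-0.259\ \mu{\rm m}^{-1}$, $\nu=0.318$, $\ell=48.8$ nm, and $\zeta=-0.19$ nm. Table II follows by direct substitution into the formulas.

**Table II.** Results for the model bilayer. Strains are averaged through the AlGaN layer. The uncoupled strain is evaluated for the same geometry, and deviations are relative to the coupled value.

| | Flat | Narrow | Wide (interior) |
|---|---|---|---|
| Radius of curvature (μm) | ∞ | 7.7 | 5.9 |
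| $\gamma_+$ ($10^{-3}$) | 9.06 | 2.63 | 4.83 |
| $n_{\rm 2D}$ ($10^{12}$ cm$^{-2}$) | 12.6 | 8.3 | 9.8 |
| Field change across GaN (MV/cm) | 0 | 0.87 | 0.58 |
| Coupled $\gamma_{zz}$ ($10^{-3}$) | −2.28 | −0.59 | −1.17 |
| Uncoupled $\gamma_{zz}$ ($10^{-3}$) | −2.40 | −0.71 | −1.29 |
| Deviation in $\gamma_{zz}$ with the 2DEG | 5% | 20% | 10% |
| Deviation in $\gamma_{zz}$ when depleted | 29% | 170% | 61% |

Bowing reduces the in-plane dilation of the barrier by a factor of 1.9 in the wide limit and 3.4 in the narrow limit. The field-induced part of $\gamma_{zz}$ changes much less, so the relative error of the uncoupled model grows. With the 2DEG present, that error is two to four times its flat-slab value. The unscreened field change across the GaN layer also exceeds the entire screened barrier field of the flat slab, which is 0.38 MV/cm.

The density is an affine function of $N$ and $K_+$, and $\langle N\rangle=0$. Equation (20) therefore makes the wide-ribbon entry an upper bound on the mean density of this structure at every width.

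The gas is also nonuniform. At the edges of a wide ribbon, Eqs. (13) and (14) give $n_{\rm 2D}=7.7\times10^{12}$ cm$^{-2}$, about 20% below the interior value, with a decay length of 0.54 μm. This depletion is mechanical in origin and would occur without any sidewall states.

When the GaN layer is very thick, $\kappa t_b$ tends to zero and the bound (21) disappears. The conclusions of Refs. 1 and 2 for conventional transistors are thus unaffected.

## IV. Summary and Conclusions

The fully-coupled model of a free-standing nitride slab has been extended to bowing at large deflection, arbitrary composition profiles, and self-consistent electron sheets. For an infinite ribbon, the plate problem has a closed-form solution that is its unique ground state at every width. When the layers have comparable thicknesses, bowing changes the strain more than the electromechanical coupling does and substantially lowers the 2DEG density. It also leaves a field that no interface charge can screen. End effects in short ribbons and the finite thickness of the electron gas lie outside the theorem.

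## Appendix A: Plate constants

Let layer $a$ (AlGaN) lie above layer $b$ (GaN), with thicknesses $t_i$, midplanes $z_i$, and one sheet at the interface. Put $s_i=A_++z_iK_++2f_i$. Equation (6) gives the interface potential

$$\phi_1=\frac{\tilde e_bs_b-\tilde e_as_a+P_b^{\rm s}-P_a^{\rm s}-q_1^0}{C},\qquad C=\frac{\tilde\epsilon_a}{t_a}+\frac{\tilde\epsilon_b}{t_b}+C_1,$$

and the fields

$$E^a=\frac{\phi_1}{t_a}-\frac{\tilde e_aK_+}{\tilde\epsilon_a}(z-z_a),\qquad E^b=-\frac{\phi_1}{t_b}-\frac{\tilde e_bK_+}{\tilde\epsilon_b}(z-z_b).$$

The part of $2W$ that depends on $A_+$ and $K_+$ is

$$\sum_{i=a,b}m_is_i^2+C\phi_1^2+JK_+^2,\qquad m_i=B_it_i,\qquad J=\sum_{i=a,b}\Big(B_i+\frac{\tilde e_i^2}{\tilde\epsilon_i}\Big)\frac{t_i^3}{12}.$$

The term $C\phi_1^2$ has the form $m_es_e^2$ of a third layer, with

$$m_e=\frac{(\tilde e_b-\tilde e_a)^2}{C},\quad z_e=\frac{\tilde e_bz_b-\tilde e_az_a}{\tilde e_b-\tilde e_a},\quad 2f_e=\frac{2\tilde e_bf_b-2\tilde e_af_a+P_b^{\rm s}-P_a^{\rm s}-q_1^0}{\tilde e_b-\tilde e_a}.$$

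Summing over $i=a,b,e$, we obtain

$$S_+=\sum m_i,\qquad \zeta=\frac{\sum m_iz_i}{S_+},\qquad A_0=-\frac{2\sum m_if_i}{S_+},$$

$$I_+=J+\sum m_i(z_i-\zeta)^2,\qquad K_0=-\frac{2\sum m_if_i(z_i-\zeta)}{I_+}.$$

We now verify condition (15) for an arbitrary profile. The quadratic form $S_+(A_++\zeta K_+)^2+I_+K_+^2$ is obtained from Eq. (7) by setting $f$, $P^{\rm s}$, and $q_j^0$ to zero. Dropping the electrical terms bounds it below by $\int B(A_++zK_+)^2dz$. The trial values $D_0=q_j=0$ bound it above by the same integral with $B$ replaced by $B+\tilde e^2/\tilde\epsilon$.

At Al fraction $X$, Table I gives $G=116+13.5X$ in GPa. Since $C_{13}^2/C_{33}$ is convex and increasing in $X$,

$$224.8+10.4X\le B\le224.9+15.5X.$$

The function $\tilde e^2/\epsilon$ is a product of positive, increasing, convex factors. It therefore lies below its chord, so $\tilde e^2/\tilde\epsilon\le4.3+9.8X$. These bounds give

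$$1.81\,G\le B\le B+\tilde e^2/\tilde\epsilon\le1.98\,G.$$

Relative to $S_-A_+^2+I_-K_+^2$, the quadratic form thus has eigenvalues in $[1.81,1.98]$. Both $S_+/S_-$ and $I_+/I_-$ lie in this interval, and the off-diagonal element satisfies $|S_+\zeta|\le0.085\sqrt{S_-I_-}$. Equation (9) gives $S_+\ell\ge2.81\sqrt{1.81\,S_-I_-}$. Hence

$$0.288<\nu<0.329,\qquad |\zeta|<0.023\,\ell.$$

## Appendix B: Positivity of the excess energy

Write $p=\alpha+i\beta$. Condition (15) gives $|c|\le0.03$, so that

$$0.696<\alpha,\beta<0.718,\qquad \alpha/\beta>0.97,\qquad 0.770<\theta/2<0.801.$$

The function $\cosh pY/(2p\sinh pL)$ is the $2L$-periodic Green's function of $-d^2/dY^2+p^2$ with its source at $Y=L$. Consequently

$$\psi=\sum_{n\in\mathbb Z}\psi_n\cos\xi_n(L-Y),\qquad \psi_n=\frac{\bar\psi}{1+2c\xi_n^2+\xi_n^4}>0,\qquad \xi_n=\frac{n\pi}L, \tag{B1}$$

with $\sum\psi_n=1$. In particular, $0<\bar\psi<1$ and $\psi<1$ for $|Y|<L$. The denominator in Eq. (B1) is at least $(1-c^2)\max(1,\xi_n^4)$.

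Steps 1 and 2 show that the radicand in Eq. (11) is positive. It follows that $\rho_0$ is continuous in $L$, that $0<\rho_0\le2$, and that $u<1-\nu$ for $|Y|<L$.

**1. Narrow ribbons, $L\le\pi/2$.** Here $|\xi_n|\ge2|n|$, so $\sum_{n\ne0}\psi_n<0.136\,\bar\psi$. Hence $1-\bar\psi<0.12$ and $1-\psi<0.24$. Also $\psi_n\xi_n^2<0.26$, which gives $v>-0.001$. The radicand exceeds $0.32^2-0.003>0$, and

$$u=1-\nu-\rho_0(1-\psi)>0.5-0.48>0.$$

The last integrand in Eq. (19) is then positive definite. From now on $L>\pi/2$.

**2. Moments of $u$.** We claim that

$$\langle\psi'^2\rangle\le\Gamma\langle(\psi-\bar\psi)^2\rangle, \tag{B2}$$

with $\Gamma=5$ in general and $\Gamma=3/2$ for $L\ge3.2$. In these two cases $\xi_1\le Q$, with $Q=2$ and $Q=1$ respectively. The claim is equivalent to

$$\sum_{n\ge1}\frac{\Gamma-\xi_n^2}{(1+2c\xi_n^2+\xi_n^4)^2}\ge0.$$

Each of the first $n_0=\lfloor Q/\xi_1\rfloor\ge1$ terms is at least $(\Gamma-Q^2)/(1+0.06Q^2+Q^4)^2$. This exceeds 0.0033 in the first case and 0.117 in the second.

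The negative terms are bounded in size by samples of the unimodal function $1.002\max(\xi^2-\Gamma,0)/\xi^8$. Their total is at most its maximum plus its integral divided by $\xi_1$, that is,

$$1.002\Big[\frac{27}{256\,\Gamma^3}+\frac{2}{35\,\Gamma^{5/2}\xi_1}\Big].$$

Since $1/\xi_1<2n_0/Q$, this is below $0.0019\,n_0$ and $0.074\,n_0$ respectively. This proves Eq. (B2).

It follows that $v>0$. The square root in Eq. (11) therefore exceeds $1-(2-\nu)\bar\psi$, and

$$\rho_0<\frac{1-\nu}{1-\bar\psi},\qquad\text{that is,}\qquad \langle u\rangle>0. \tag{B3}$$

Write $u=\rho-\delta$ with $\delta=\rho_0-1+\nu$. By Eq. (11), $\delta>0$ is equivalent to $(1-\nu)(\bar\psi^2+v)<\bar\psi$. This holds because

$$\bar\psi^2+v=\sum\psi_n^2(1+c\xi_n^2)\le\frac{\bar\psi}{1-c^2}.$$

Finally, Eq. (18) can be rewritten as

$$(1-\delta)\langle u\rangle=\langle u^2\rangle+c\langle u'^2\rangle\ge(1-0.03\,\Gamma)\langle u^2\rangle. \tag{B4}$$

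Thus $0<\delta<1$.

**3. A lower bound on $\rho$.** For $Y>0$ write $\sinh pY=R(Y)e^{i\vartheta(Y)}$, where $\vartheta=\beta Y+\arg(1-e^{-2pY})$. The product formula for $\sinh$ shows that $\vartheta$ increases from $\vartheta(0^+)=\theta/2$. With $\Delta=\vartheta(L)-\vartheta(Y)$,

$$\Psi'(Y)=\frac{R(Y)}{R(L)}\sin\Delta,\qquad \int_0^Y\Psi=\frac{R(Y)}{R(L)}\sin(\Delta+\theta). \tag{B5}$$

For $L\le3.2$ we have $\vartheta(L)+\theta/2<3.12<\pi$. Then $\Psi$ increases from $\Psi(0)=\sin[\vartheta(L)+\theta/2]/R(L)>0$, and so $\rho>0$.

For $L\ge3.2$ we have $|e^{-2pL}|<0.0117$ and

$$\Psi(Y)=\frac{g(L-Y)+g(L+Y)}{|1-e^{-2pL}|},\qquad g(s)=e^{-\alpha s}\sin(\beta s+\theta/2+\eta),$$

where $\eta=\arg(1-e^{-2pL})$ and $|\eta|<0.012$. The minimum of $g$ occurs at $\beta s=\pi-\eta$ and exceeds $-0.035$. Also $g(0)+g(2L)>0.675$. Hence

$$\psi>-0.104,\qquad \bar\psi=\frac{\sin\theta}{L\Psi(L)}<0.47.$$

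Equation (B3) now gives $\rho_0<1.42$, and so $\rho>-0.15$.

**4. An effective weight.** By steps 2 and 3, $1+\nu+u=1-\delta+\nu+\rho>0$. Define

$$\omega=u-\frac{u^2}{1+\nu+u},\qquad T(Y)=\int_Y^L\omega .$$

We show that $T>0$ on $[0,L)$.

The denominator in $\omega$ is at least $1.25-\delta$ for $L\le3.2$ and at least $1.10-\delta$ for $L\ge3.2$. By Eq. (B4) and $0<\delta<1$, the mean of the subtracted term is at most $\langle u\rangle/(0.85\times1.25)$ in the first case and $\langle u\rangle/(0.955\times1.10)$ in the second. In both cases

$$T(0)\ge0.04\,L\langle u\rangle. \tag{B6}$$

Consider next the points at which $\Delta\ge\pi$. Since $\omega\le u$, Eq. (B5) gives

$$\int_0^Y\omega\le jL\langle u\rangle+\delta(jL-Y),\qquad j=\frac{R(Y)\sin(\Delta+\theta)}{R(L)\sin\theta}. \tag{B7}$$

If $\Delta\le2\pi-\theta$, then $j\le0$.

Otherwise $\Delta>4.68$, which requires $L>3.2$. The angle $\arg(1-e^{-2pY})$ is nonnegative for $2\beta Y\le\pi$ and exceeds $-0.048$ for larger $Y$. The distance $d=L-Y$ therefore satisfies $\beta d>4.62$, so $d>6.43$. Using $R(Y)\le\min(1,Y)e^{\alpha Y}$ and $R(L)\ge\sinh\alpha L$, we find

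$$j\le2.01\min(1,Y)\,e^{-\alpha d}\le\min(0.023,\;Y/L).$$

The last inequality uses $Y/L\ge\min(1,Y)/(1+d)$.

In either case, Eqs. (B6) and (B7) give $T(Y)>0$ wherever $\Delta\ge\pi$.

On the remaining interval next to the edge, $\Delta<\pi$, and $u$ increases to $1-\nu>0$. There $\omega$, which has the sign of $u$, changes sign at most once, from negative to positive. Thus $T$ starts from a positive value, may rise, and then decreases strictly to $T(L)=0$. It is therefore positive on all of $[0,L)$.

**5. Conclusion.** The Codazzi conditions (3) are equivalent to

$$(\partial_x+i\partial_y)\hat K_-=(\partial_x-i\partial_y)\hat K_+.$$

Extend $\hat K_+$ by zero to all $y$. Let $Z$ be its image under the Fourier multiplier $(k_x-ik_y)/(k_x+ik_y)$, the Beurling transform. The multiplier has unit modulus, so $\int|Z|^2\le\int\hat K_+^2$ when both integrals are restricted to the ribbon.

The remainder $F=\hat K_--Z$ is holomorphic in $x+iy$ and periodic in $x$. It can therefore be written $F=\sum F_ne^{i\mu_n(x+iy)}$ with real $\mu_n$. The part of the $x$ average of $|F|^2$ that is even in $Y$ is

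$$M(Y)=\sum|F_n|^2\cosh(2\mu_n\lambda Y),$$

which is nondecreasing for $Y\ge0$.

Completing the square in $Z$ gives $(1+\nu)|Z|^2+u|Z+F|^2\ge\omega|F|^2$. Consequently

$$\int\Big[(2-u)\hat K_+^2+u|\hat K_-|^2\Big]\ge\int(1-\nu-u)\hat K_+^2+\int\omega|F|^2.$$

The first term on the right is positive unless $\hat K_+=0$. Because $\omega$ is even, the second is a positive multiple of

$$\int_0^L\omega M\,dY=M(0)T(0)+\int_0^LM'T\,dY,$$

which by step 4 is positive unless $F=0$. If both terms vanish, then $\hat K=0$. This is the positivity required in Eq. (19).

## References

1. B. Jogai, J. D. Albrecht, and E. Pan, "Electromechanical coupling in free-standing AlGaN/GaN planar structures," arXiv:cond-mat/0306323.
2. B. Jogai, J. D. Albrecht, and E. Pan, "The effect of electromechanical coupling on the strain in AlGaN/GaN heterojunction field effect transistors," arXiv:cond-mat/0306297.
3. B. Jogai, J. D. Albrecht, and E. Pan, "Energy levels in polarization superlattices: a comparison of continuum strain models," arXiv:cond-mat/0311040.
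4. S. Timoshenko, J. Opt. Soc. Am. **11**, 233 (1925).
5. W.-M. Zhou, W.-J. Li, S.-Y. Hong, J. Jin, and S.-Y. Yin, Chin. Phys. B **26**, 037701 (2017).
6. S. Ghosh, "Generalization of Stoney's equation for flexoelectric thin films on elastic substrates," arXiv:2601.09160.
7. A. A. Shevyrin and A. G. Pogosov, J. Phys.: Condens. Matter **30**, 184003 (2018).
8. M. G. Ancona, "Nonlinear thermoelectroelastic simulation of III-N devices," Proc. SISPAD (2014), p. 121.
9. E. H. Mansfield, Proc. R. Soc. London A **334**, 279 (1973).
10. L. Giomi and L. Mahadevan, "Multistability of free spontaneously-curved anisotropic strips," arXiv:1104.4109.
11. S. Alben, B. Balakrisnan, and E. Smela, Nano Lett. **11**, 2280 (2011).
12. M. de Benito Delgado and B. Schmidt, "Energy minimising configurations of pre-strained multilayers," arXiv:1907.00447.
13. C. Maor and M. G. Mora, arXiv:2503.11779; N. Shalev, arXiv:2607.22593.
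14. D. Y. Gao and G. Strang, Q. Appl. Math. **47**, 487 (1989).
15. J. Bevan, M. Kružík, and J. Valdman, arXiv:2306.11022 and arXiv:2412.18467.
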